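\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\USC}{\mathrm{USC}}
\newcommand{\capac}{\mathrm{cap}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{\textbf{Forward completeness and the Finsler infinity Laplacian:
a short proof via the distance to a missing point}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ara\'ujo, Mari and Pessoa showed that the forward completeness of a
Finsler manifold is equivalent to each of eight other properties, among them
Liouville theorems and maximum principles at infinity for the infinity Laplacian
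and for the eikonal equation. We give a short proof of their theorem. On a
manifold that is not forward complete, explicit functions of the distance to a
non-convergent Cauchy sequence show that all eight properties fail. No Dirichlet
or obstacle problem has to be solved, and no Lipschitz estimate or uniqueness
theorem for viscosity solutions is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the normalized $\infty$-Laplacian
\[
\Delta_\infty^N u = \Hess u\left(\frac{\nabla u}{F(\nabla u)},
\frac{\nabla u}{F(\nabla u)}\right)
\]
of a Finsler manifold $(M,F)$, and the way in which it reflects the completeness
of $M$. In Euclidean space the operator governs optimal Lipschitz extensions
\cite{aronsson,jensen}, and it has a Liouville property: a viscosity solution of
$\Delta_\infty^N u \ge 0$ on $\R^m$ cannot be bounded above unless it is constant
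\cite{lindqvist_manfredi,ceg}. Mari and Pessoa \cite[Thm.~1.12]{mari_pessoa}
discovered that, among Riemannian manifolds, this property singles out the
complete ones, and that the same is true of a maximum principle for the eikonal
equation; see also the survey \cite{mari_pessoa_2}. Before them, Pigola and Setti
\cite[Thms.~2.28 and 2.29]{pigola_setti} had characterized completeness by the
vanishing of the $\infty$-capacity. Ara\'ujo, Mari and Pessoa \cite{amp} then
extended these results to inhomogeneous inequalities and to Finsler metrics.

To state their theorem, let $\di$ be the (possibly asymmetric) distance of
$(M,F)$, and let $\varrho^+ = \di(o,\cdot)$ for an origin $o \in M$. A sequence
$\{x_j\}$ is \emph{forward Cauchy} if for each $\eps>0$ there is $N$ such that
$\di(x_i,x_j)<\eps$ whenever $N \le i<j$, and $M$ is \emph{forward complete} if
all such sequences converge. We write $\lip(u,M)$ for the least
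$L \in [0,\infty]$ such that $u(y)-u(x) \le L\,\di(x,y)$ for all $x \ne y$. For a
compact set $K$, the class $\mathscr{L}(K,M)$ consists of the compactly supported
functions $u$ with $\lip(u,M)<\infty$ and $u \le -1$ on $K$. Differential
inequalities refer to upper semicontinuous viscosity subsolutions
(Definition~\ref{def_visc}).

\begin{theorem}[{\cite[Thm.~1.1]{amp}}]\label{teo_main}
For a connected Finsler manifold $(M,F)$, the nine statements below are equivalent.
\begin{itemize}
\item[1)] $M$ is forward complete.

\item[2)] If $\Delta_\infty^N u \ge 0$ on $M$ and $u_+ = o(\varrho^+)$ as
$\varrho^+ \to \infty$, then $u$ is constant.

\item[3)] For some/every $g \in C(\R)$ with $g(0)=0$ and $g \ge 0$ on $\R^+$: if
$\Delta_\infty^N u \ge g(u)$ on $M$ and $0<\sup_M u<\infty$, then $u$ is constant.

\item[4)] For some/every $g$ as in $3)$: if $\Omega \subsetneq M$ is open and
$u \in \USC(\overline\Omega)$, then
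\[
\Delta_\infty^N u \ge g(u) \ \text{ on } \Omega, \quad 0<\sup_\Omega u<\infty
\qquad \Longrightarrow \qquad \sup_{\overline\Omega} u = \sup_{\partial\Omega} u .
\]

\item[5)] For some/every $\theta \in (0,1)$ and $\lambda>0$: if
$\Delta_\infty^N u \ge \lambda u_+^\theta$ on $M$ and
\begin{equation}\label{eq_growth}
\limsup_{\varrho^+(x) \to \infty} \frac{u_+(x)}{\varrho^+(x)^{\frac{2}{1-\theta}}}
< \tau := \left(\frac{\lambda(1-\theta)^2}{2(1+\theta)}\right)^{\frac{1}{1-\theta}},
\end{equation}
then $u$ is a nonpositive constant.

\item[6)] For some/every compact $K \neq \emptyset$,
\[
\inf_{u \in \mathscr{L}(K,M)} \lip(u,M) = 0.
\]

\item[7)] For some/every compact $K \neq \emptyset$,
\[
\capac_\infty(K) := \inf_{u \in \mathscr{L}(K,M)} \|F(\nabla u)\|_{L^\infty(M)} = 0.
\]

\item[8)] For some/every positive $G \in C(\R)$: if $\Omega \subset M$ is open and
$u \in \USC(\overline\Omega)$, then
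\[
G(u) - F(\nabla u) \le 0 \ \text{ on } \Omega, \quad \sup_\Omega u<\infty
\qquad \Longrightarrow \qquad \sup_{\overline\Omega} u = \sup_{\partial\Omega} u .
\]

\item[9)] (Ekeland's principle \cite{ekeland}.) Let $u \in \USC(M)$ be bounded
above, let $\eps,\delta>0$, and suppose $u(x_0)>\sup_M u-\eps$. Then some
$\bar x \in M$ satisfies
\[
u(\bar x) \ge u(x_0), \qquad \di(x_0,\bar x) \le \delta, \qquad
u \le u(\bar x) + \frac{\eps}{\delta}\,\di(\bar x,\cdot) \ \text{ on } M.
\]
\end{itemize}
\end{theorem}

\begin{remark}[\textbf{On the growth conditions}]
Moving the origin changes $\varrho^+$ by a bounded function, so the growth
conditions in 2) and 5) do not depend on $o$. They are void if $\varrho^+$ is
bounded.
\end{remark}

\begin{remark}[\textbf{On conditions 4), 6), 7), 8)}]
We set $\sup\emptyset=-\infty$, and we have spelled out two restrictions that are
tacit in \cite{amp}. The set $K$ must be non-empty. In 4) we need $\Omega \ne M$,
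because of the example $g \equiv 0$, $u \equiv 1$; the case $\Omega=M$ is the
subject of 3). Also, the conclusions of 4) and 8) are written in \cite{amp} with
$\sup_\Omega u$. This equals $\sup_{\overline\Omega}u$ when $u$ is continuous up
to the boundary, or when its boundary values are its upper limits from inside. Our
counterexamples are continuous on $M$, so the proof covers each of these readings.
\end{remark}

The hard implications in \cite{amp} are those from 3), 4) and 8) to 1). For the
first two, the authors solve $\Delta_\infty^N u_j=g(u_j)$ on an exhaustion of $M$
by Perron's method. They develop a comparison theory with $g$-cones, derive from
it a Lipschitz bound that is uniform in $j$, and pass to the limit. For the third,
they build a Khas'minskii potential from a double sequence of obstacle problems.
The Riemannian proof in \cite{mari_pessoa} has a similar structure. We are not
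aware of any other approach to these implications.

Here we argue by contraposition, and write the counterexamples down. The model is
the function $-|x|$ on $\R^m\setminus\{0\}$, which is $\infty$-harmonic, has a unit
gradient and does not attain its supremum. It turns out that every manifold that is
not forward complete carries a substitute for it.

\begin{theorem}\label{teo_key}
Let $\{x_j\}$ be a forward Cauchy sequence with no limit in a connected Finsler
manifold $(M,F)$. Then
\begin{equation}\label{def_f}
f(x) = -\lim_{j\to\infty} \di(x,x_j)
\end{equation}
is a continuous, negative function with $\sup_M f=0$. For each $k>0$, the functions
$v=1+kf$ and $u=v_+^2$ satisfy
\[
k-F(\nabla v) \le 0 \ \text{ on } M, \qquad
\Delta_\infty^N u \ge 0 \ \text{ on } M, \qquad
\Delta_\infty^N u \ge 2k^2 \ \text{ on } \{v>0\}.
\]
\end{theorem}

Since $0 \le u<1$ whatever the value of $k$, a large $k$ takes care of any given
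$g$, $\lambda$ or $G$. This accounts for the some/every alternative. In the opposite
direction, all that we use is that $u-\eta(\varrho^+)$ attains its maximum on a
forward complete manifold, for suitable explicit $\eta$. In this way we also avoid
the strong maximum principle and the Finsler version of Jensen's comparison
theorem, both of which enter the proof of $1)\Rightarrow 2)$ in \cite{amp}. The
only results that we quote are the textbook facts (F1)--(F3) below. The Lipschitz
estimate \cite[Thm.~1.8]{amp} is a separate result, which we neither use nor
reprove.

Several of the ingredients are borrowed. The function \eqref{def_f} is the one with
which Weston \cite{weston} and Sullivan \cite{sullivan} proved $9)\Rightarrow 1)$,
and it appears in \cite{amp} for that implication alone. Our contribution is to
observe that it settles the others as well. We support it from below by cones, as
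one does for Busemann functions \cite{eschenburg_heintze}, and we locate their
vertices by the small-sphere argument from the proof of the Hopf--Rinow theorem,
which is also used in \cite{amp} for Calabi's trick \cite{calabi}. On Euclidean
domains, functions of the distance to the boundary were used for the
$\infty$-Laplacian with a constant source in \cite{buttazzo_kawohl,crasta_fragala}.
In the complete case, the proof of 2) is a form of comparison with cones
\cite{ceg}, cf.\ \cite[Lem.~2.2]{ammp}. The profile used for 5) is the radial
solution from \cite{alt,amp}, and the proof of 9) is the known one for spaces with
compact balls, cf.\ \cite{hiriart}.

Sections \ref{sec_basics} and \ref{sec_visc} contain the definitions and two
elementary lemmas on distance functions. Theorem~\ref{teo_key} is proved in
Section~\ref{sec_key}, and Theorem~\ref{teo_main} in Section~\ref{sec_proof}.

\section{Background on Finsler manifolds}\label{sec_basics}

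Throughout, $M$ is a connected smooth manifold without boundary. The function
$F:TM\to[0,\infty)$ is positively $1$-homogeneous on the fibres; away from the zero
section it is smooth, and the fibrewise Hessian of $F^2$ is positive definite. The
distance $\di(x,y)$ is the infimum of the lengths $\int F(\gamma')$ of piecewise
smooth curves from $x$ to $y$. It satisfies $\di(x,z)\le\di(x,y)+\di(y,z)$. We
denote by $\gamma_p$ the geodesic with $\gamma_p'(0)=p$, and we rely on the
following facts.

\begin{itemize}
\item[(F1)] \cite[\S 6.2]{bcs} The function $\di$ is continuous, and the balls
$\{\di(x,\cdot)<r\}$ form a neighbourhood basis at $x$. Near any point, $\di$ lies
between two positive multiples of the Euclidean distance of a chart.

\item[(F2)] \cite[\S 5.3 and Thm.~6.3.1]{bcs} Each $x$ has an open neighbourhood
$U_x$ such that $\di$ is smooth on $U_x\times U_x$ away from the diagonal, and there
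is a minimizing geodesic of $M$ from any point of $U_x$ to any other. (Near $(x,0)$,
the map $(z,p)\mapsto(z,\exp_z p)$ is a $C^1$ diffeomorphism, smooth where $p\ne0$,
and $\di(z,\exp_z p)=F(p)$.)

\item[(F3)] (Hopf--Rinow, \cite[Thm.~6.6.1]{bcs}.) If $M$ is forward complete, the
balls $\{\di(x,\cdot)\le r\}$ are compact, and there is a minimizing geodesic from
any point to any other.
\end{itemize}

If $\phi$ is differentiable at $x$, its gradient $\nabla\phi$ is the Legendre dual
of $\di\phi$. Thus
\begin{equation}\label{eq_grad}
F(\nabla\phi) = \max\big\{\di\phi(p) \ : \ p\in T_xM,\ F(p)=1\big\},
\end{equation}
and if $\di\phi\ne0$ the only maximizer is $\nu=\nabla\phi/F(\nabla\phi)$. In that
case, for $\phi$ of class $C^2$,
\begin{equation}\label{eq_hess}
\Hess\phi(\nu,\nu)
= \big(\partial_{ij}\phi-\Gamma_{ij}^l(x,\nu)\,\partial_l\phi\big)\nu^i\nu^j
= (\phi\circ\gamma_\nu)''(0),
\end{equation}
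where $\Gamma_{ij}^l$ are the coefficients of the Chern connection. The first
equality is the definition of the Hessian, and the second is the geodesic equation.

We also recall why every locally Lipschitz function $u$ satisfies
\begin{equation}\label{eq_lip}
\lip(u,M) = \|F(\nabla u)\|_{L^\infty(M)} .
\end{equation}
Call the right-hand side $L$. Differentiating
$u(\gamma_p(t))-u(\gamma_p(0))\le\lip(u,M)\,t$ at $t=0^+$, for unit vectors $p$ at
points of differentiability, gives $L\le\lip(u,M)$. Conversely, let $L<\infty$.
Since $\di u\le LF$ almost everywhere and $F$ is continuous, the mollifications
$u_n$ of $u$ in a chart satisfy $\di u_n\le(L+o(1))F$ locally uniformly. Integrating
and letting $n\to\infty$, we see that along a curve in the chart $u$ increases by
at most $L$ times the length. Every curve splits into finitely many such arcs, so
$\lip(u,M)\le L$.

\section{Viscosity subsolutions}\label{sec_visc}

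As in \cite{amp}, $\psi\prec_x\phi$ and $\phi\succ_x\psi$ both mean that
$\psi\le\phi$ near $x$, with equality at $x$. For $\phi$ of class $C^2$ near $x$,
let
\begin{equation}\label{def_op}
\Delta_\infty^{N,+}\phi(x) = \max\Big\{(\phi\circ\gamma_p)''(0) \ : \
p \text{ is a maximizer in \eqref{eq_grad}}\Big\}.
\end{equation}
This is the operator used in \cite{amp}: it equals \eqref{eq_hess} if
$\di\phi\ne0$ at $x$, while at a critical point the maximum runs over all unit
vectors.

\begin{definition}\label{def_visc}
Let $\Omega\subset M$ be open and let $u\in\USC(\Omega)$, that is,
$u:\Omega\to[-\infty,\infty)$ is upper semicontinuous. We write
\begin{itemize}
\item $\Delta_\infty^N u\ge g(u)$ on $\Omega$, if
$\Delta_\infty^{N,+}\phi(x)\ge g(u(x))$ for all $x\in\Omega$ and all $C^2$ functions
$\phi\succ_x u$;
\item $G(u)-F(\nabla u)\le0$ on $\Omega$, if $F(\nabla\phi(x))\ge G(u(x))$ for all
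$x\in\Omega$ and all $C^1$ functions $\phi\succ_x u$.
\end{itemize}
\end{definition}

\begin{remark}[\textbf{Lower supports}]\label{rem_support}
To verify either condition at $x$, it suffices to find one $C^2$ function
$\psi\prec_x u$ that satisfies the required inequality at $x$. Indeed, if
$\phi\succ_x u$ then $\phi-\psi$ has a local minimum at $x$. Hence
$\di\phi=\di\psi$ there, and if $\phi$ is $C^2$ then \eqref{def_op} gives
$\Delta_\infty^{N,+}\phi(x)\ge\Delta_\infty^{N,+}\psi(x)$. In particular, taking
$\psi$ constant, the condition for $\Delta_\infty^N u\ge0$ always holds at a minimum
point of $u$.
\end{remark}

\subsection{Cones and Calabi's trick}

\begin{lemma}\label{lem_cone}
Let $z\in U_x\setminus\{x\}$ and $a\in\R$, and let $\psi$ be either of the cones
$a+\di(z,\cdot)$ and $a-\di(\cdot,z)$. If $\eta$ is $C^2$ near $\psi(x)$ and
$\eta'(\psi(x))>0$, then $\phi=\eta(\psi)$ is $C^2$ near $x$, and
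\[
F(\nabla\phi)=\eta'(\psi), \qquad \Delta_\infty^{N,+}\phi=\eta''(\psi)
\qquad \text{at } x.
\]
\end{lemma}

\begin{proof}
By (F2), $\psi$ is smooth near $x$. The triangle inequality gives
$\psi(y')-\psi(y)\le\di(y,y')$, so $\di\psi(p)\le1$ for all unit vectors $p$ at $x$.
Let $\gamma$ be a unit speed minimizing geodesic, from $z$ to $x$ for the first cone
and from $x$ to $z$ for the second, parametrized so that $\gamma(0)=x$. Then
$\psi(\gamma(t))=\psi(x)+t$ on an interval with endpoint $0$. Hence $\gamma'(0)$ is
the maximizer in \eqref{eq_grad} for $\psi$, and so also for $\phi$. It remains to
differentiate $\phi(\gamma(t))=\eta(\psi(x)+t)$ once and twice at $t=0$.
\end{proof}

\begin{lemma}[Calabi's trick]\label{lem_calabi}
Let $M$ be forward complete, and let $\eta\in C^2([0,\infty))$ have $\eta'>0$ on
$(0,\infty)$. If $u-\eta(\varrho^+)$ has a finite local maximum at $x\ne o$, then
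there is a $C^2$ function $\phi\succ_x u$ with
\[
F(\nabla\phi)=\eta'(\varrho^+), \qquad \Delta_\infty^{N,+}\phi=\eta''(\varrho^+)
\qquad \text{at } x.
\]
For $x=o$, the first identity can still be achieved if $\eta'(0)=0$, and both can
if $\eta'(0)=\eta''(0)=0$.
\end{lemma}

\begin{proof}
Let $c$ be the value of the local maximum. Whenever $0\le\psi\succ_x\varrho^+$, we
have $\phi:=c+\eta(\psi)\succ_x u$. If $x\ne o$, choose $z\in U_x\setminus\{x\}$ on a
minimizing geodesic from $o$ to $x$. Then
$\psi=\varrho^+(z)+\di(z,\cdot)\succ_x\varrho^+$, and Lemma~\ref{lem_cone} applies.
If $x=o$, use (F1) to choose coordinates $y$ centred at $o$ in which
$\varrho^+\le|y|$ near $o$, and take $\psi=|y|$. As $\eta'(0)=0$, the function
$\phi$ is $C^2$, and at $o$ it has zero differential and coordinate Hessian
$\eta''(0)\,\mathrm{Id}$.
\end{proof}

\section{The distance to a missing point}\label{sec_key}

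In this section, $\{x_j\}$ is a forward Cauchy sequence that does not converge.

\begin{lemma}\label{lem_f}
The limit in \eqref{def_f} exists and is finite. Moreover:
\begin{itemize}
\item[i)] $f$ is continuous and negative, $f(x_j)\to0$, and $f(y)\le f(x)+\di(x,y)$
for all $x,y$;
\item[ii)] for each $x$ there is $z\in U_x\setminus\{x\}$ with $f(z)=f(x)+\di(x,z)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\eps$ and $N$ as in the Cauchy condition,
$\di(x,x_j)\le\di(x,x_i)+\eps$ whenever $N\le i<j$. So the upper limit of
$\di(x,x_j)$ is finite and does not exceed the lower limit. The Cauchy condition also
gives $-\eps\le f(x_i)\le0$ for $i\ge N$. The inequality in i) is a limit of triangle
inequalities, and it implies continuity. If $f(x)$ were zero, then $x_j\to x$ by
(F1). This proves i).

For ii), use (F1) to choose $0<r<-f(x)$ so small that $S=\{\di(x,\cdot)=r\}$ is a
compact subset of $U_x$. For large $j$ we have $\di(x,x_j)>r$, so a curve from $x$ to
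$x_j$ of length less than $\di(x,x_j)+1/j$ meets $S$ at some point $z_j$. Along a
subsequence, $z_j\to z\in S$, and
\[
\di(z,x_j) \le \di(z,z_j)+\di(z_j,x_j) \le \di(z,z_j)+\di(x,x_j)+\frac1j-r .
\]
In the limit, $f(z)\ge f(x)+r=f(x)+\di(x,z)$. The reverse inequality is part of i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_key}]
Only the three differential inequalities remain. Fix $x$ and take $z$ as in ii). By
i) and ii),
\[
\psi := f(z)-\di(\cdot,z) \prec_x f .
\]
We now use Lemma~\ref{lem_cone} and Remark~\ref{rem_support}. First,
$1+k\psi\prec_x v$, and $F(\nabla(1+k\psi))=k$ at $x$. Next, if $v(x)>0$ then
$1+k\psi>0$ near $x$, so
\[
(1+k\psi)^2\prec_x u, \qquad
\Delta_\infty^{N,+}\big[(1+k\psi)^2\big](x)=2k^2 .
\]
Finally, if $v(x)\le0$ then $x$ is a minimum point of $u$.
\end{proof}

\section{Proof of Theorem \ref{teo_main}}\label{sec_proof}

We show that if 1) fails, then 2)--9) fail for every choice of
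$g,\theta,\lambda,K,G$, and that if 1) holds, they hold for every choice. This also
settles the some/every alternative.

\subsection{Each property implies forward completeness}

Suppose that $M$ is not forward complete, and let $\{x_j\}$ and $f$ be as in
Section~\ref{sec_key}.

\medskip
\noindent\textbf{2), 3), 4), 5) and 8) fail.}\\
Given $g$, $\theta$, $\lambda$ and $G$, choose $k$ so large that
\[
2k^2\ge\max_{[0,1]}g, \qquad 2k^2\ge\lambda, \qquad k\ge\max_{[0,1]}G,
\qquad 1+kf(o)<0 .
\]
Let $v=1+kf$, $u=v_+^2$ and $\Omega=\{v>0\}$. The open set $\Omega$ is neither empty
nor all of $M$, so $\partial\Omega\ne\emptyset$. On $\Omega$, both $u$ and $v$ take
values in $(0,1)$ and have supremum $1$, while both vanish on $\partial\Omega$.
Since $u=0$ outside $\Omega$ and $g(0)=0$, Theorem~\ref{teo_key} gives
\[
\Delta_\infty^N u\ge\max\{g(u),\lambda u^\theta\}\ge0 \ \text{ on } M,
\qquad G(v)-F(\nabla v)\le0 \ \text{ on } \Omega .
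\]
Thus the bounded, non-constant function $u$ violates 2), 3), 4) and 5), and $v$
violates 8).

\medskip
\noindent\textbf{6) and 7) fail.}\\
Fix $x\in K$ and let $w\in\mathscr{L}(K,M)$. The maximum of $f$ on the support of $w$
is negative and $f(x_j)\to0$, so $w(x_j)=0$ for large $j$. Then
$1\le w(x_j)-w(x)\le\lip(w,M)\,\di(x,x_j)$. Letting $j\to\infty$ and using
\eqref{eq_lip}, we get $\|F(\nabla w)\|_{L^\infty(M)}=\lip(w,M)\ge1/|f(x)|$.

\medskip
\noindent\textbf{9) fails.}\\
Applied to $f$, with any $x_0$, any $\eps>-f(x_0)$ and $\delta=2\eps$, it would give
a point $\bar x$ such that $f\le f(\bar x)+\frac12\di(\bar x,\cdot)$. This
contradicts Lemma~\ref{lem_f}\,ii).

\subsection{Forward completeness implies each property}

Suppose now that $M$ is forward complete. We discard the trivial case
$u\equiv-\infty$, and recall that the origin $o$ may be chosen freely. By (F3), an
upper semicontinuous function on a non-empty closed set attains its maximum if it
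tends to $-\infty$ as $\varrho^+\to\infty$. All the maxima below exist for this
reason.

\medskip
\noindent$\mathbf{1)\Rightarrow 2)}$.\\
Take any $o$, let $\eps>0$ and set $\eta(t)=\eps(t+1-e^{-t})$. Since $\eta'>0$ and
$\eta''<0$, Lemma~\ref{lem_calabi} shows that the maximum of $u-\eta(\varrho^+)$ can
be attained only at $o$. Hence $u\le u(o)+\eta(\varrho^+)$, and letting $\eps\to0$ we
get $u\le u(o)$ on $M$. As $o$ is arbitrary, $u$ is constant.

\medskip
\noindent$\mathbf{1)\Rightarrow 3)}$ \textbf{and} $\mathbf{1)\Rightarrow 4)}$.\\
Let $u$ be as in 3), with $\Omega=M$, or let $u$ be a counterexample to 4). In both
cases there is $c>0$ with $\sup_{\partial\Omega}u<c<\sup_\Omega u$. Set
$w=\max\{u,c\}$ on $\Omega$ and $w=c$ elsewhere. Then $w$ is bounded and upper
semicontinuous on $M$, and $\Delta_\infty^N w\ge0$. Indeed, a point where $w=c$ is a
minimum point. At a point where $w>c$, any test function for $w$ is one for $u$, and
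$g(u)\ge0$. By 2), $w$ is a constant, necessarily larger than $c$. So $\Omega=M$ and
$u$ is constant, which proves both 3) and 4).

\medskip
\noindent$\mathbf{1)\Rightarrow 5)}$.\\
The function $\eta(t)=\tau t^{2/(1-\theta)}$ is $C^2$ on $[0,\infty)$, solves
$\eta''=\lambda\eta^\theta$ and has $\eta(0)=\eta'(0)=\eta''(0)=0$. Suppose that
$u(o)>0$ for some $o$. By \eqref{eq_growth}, $u-\eta(\varrho^+)$ attains its maximum
at some $x$, and this maximum is at least $u(o)>0$. Whether or not $x=o$,
Lemma~\ref{lem_calabi} gives
\[
\lambda u(x)^\theta \le \eta''(\varrho^+(x)) = \lambda\,\eta(\varrho^+(x))^\theta
< \lambda u(x)^\theta,
\]
which is absurd. So $u\le0$, and $u$ is constant by 2).

\medskip
\noindent$\mathbf{1)\Rightarrow 6)}$ \textbf{and} $\mathbf{1)\Rightarrow 7)}$.\\
For $r>\max_K\varrho^+$, the function $u_r=\min\{\varrho^+/r-2,\,0\}$ belongs to
$\mathscr{L}(K,M)$ by (F3), and $\lip(u_r,M)\le1/r$. Let $r\to\infty$ and use
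\eqref{eq_lip}.

\medskip
\noindent$\mathbf{1)\Rightarrow 8)}$.\\
Suppose that $u(o)>\sup_{\partial\Omega}u$ for some $o\in\Omega$. Let $\eps>0$ be the
minimum of $G$ on $[u(o),\sup_\Omega u]$, set $\eta(t)=\eps(\sqrt{1+t^2}-1)$, and let
$x$ maximize $u-\eta(\varrho^+)$ on $\overline\Omega$. Then $u(x)\ge u(o)$, so
$x\in\Omega$. Since $\eta'(0)=0$, Lemma~\ref{lem_calabi} applies even if $x=o$, and
it gives the contradiction
\[
\eps\le G(u(x))\le\eta'(\varrho^+(x))<\eps .
\]

\medskip
\noindent$\mathbf{1)\Rightarrow 9)}$.\\
Let $\bar x$ maximize $u-\frac\eps\delta\,\di(x_0,\cdot)$. Comparison with the value
at $x_0$ gives
\[
0\le\frac\eps\delta\,\di(x_0,\bar x)\le u(\bar x)-u(x_0)<\eps,
\]
which proves the first two conclusions. Comparison with the value at any $y$ gives
\[
u(y)-u(\bar x)\le\frac\eps\delta\big(\di(x_0,y)-\di(x_0,\bar x)\big)
\le\frac\eps\delta\,\di(\bar x,y),
\]
which is the third. The proof of Theorem~\ref{teo_main} is complete. \qed

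\end{document}
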